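# Global synchronization and exact concealment of the delay in Lorenz oscillators with delay time modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two Lorenz oscillators coupled by a common signal whose delay is modulated. For every coupling $13/15<\beta<1$ we construct modulations under which the receiver synchronizes exponentially from every initial state, with an error bounded linearly by the channel noise. The modulation can be chosen so that the attracting solution, including the transmitted signal, is exactly the same for all delay times. It can also be chosen periodic, so that the delay loop itself generates a horseshoe. All results are proved analytically.

---

Since Huygens saw two pendulum clocks fall into step [1], synchronization has been found in oscillators of many kinds, including chaotic ones [2]. Its strongest form is complete synchronization (CS), in which the difference between two states tends to zero. CS allows a receiver to reproduce a chaotic carrier.

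Delayed systems are attractive carriers because their dimension grows with the delay $\tau_0$ [3]. However, $\tau_0$ can be read from the signal, and the dynamics can then be reconstructed [4]. Kye *et al.* [5] proposed delay time modulation (DTM) as a remedy. For two Lorenz oscillators with a sinusoidal delay, they found numerically that the autocorrelation and the filling factor lose their dips. They located the threshold of CS with transverse Lyapunov exponents. At modulation frequency $0.005$, their pair synchronizes at coupling $\beta=0.93$ but not at $\beta=0.87$.

Later work treated chaotic and random modulations [6,7], other ways of suppressing the delay signature [8], and sawtooth delays that hold the coupling signal constant between resets [9]. There, concealment is tested with particular detectors. Analytic conditions for CS under DTM concern other systems and couplings, and those of Krasovskii–Lyapunov type require $\dot\tau<1$ [10]. Synchronization of Lorenz oscillators by common noise has been observed numerically [11], while the rigorous results we know of concern $r<1$ [12]. To our knowledge, neither CS nor concealment has been proved for the system of Ref. [5].

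We therefore pose the two questions of Ref. [5] in a stronger form: *"Can a modulation hide the delay from every detector?"* and *"Can it also synchronize the receiver from every initial state?"* In this paper we answer both affirmatively, for the same equations and parameters, in a range of couplings that includes $\beta=0.87$. Our modulations are prescribed functions of time and use no measurement of the oscillators.

First, we recall the system. The transmitter ($i=1$) and the receiver ($i=2$) obey

$$
\begin{aligned}
&\dot x_i=\sigma(y_i-v_i),\qquad \dot y_i=(r-z_i)v_i-y_i,\qquad \dot z_i=v_iy_i-bz_i,\\
&v_i=(1-\beta)x_i+\beta u(t),\qquad u(t)=y_1(t-\tau(t)),
\end{aligned}\tag{1}
$$

with $\sigma=10$, $r=28$ and $b=8/3$. Throughout, $13/15<\beta<1$, so that $s=\sigma(1-\beta)$ lies in $(0,4/3)$.

While $\dot\tau=1$, the signal $u$ is constant. We call such an interval a *hold* and the value of $u$ its *level*. During a hold each oscillator obeys

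$$
\dot v=s(y-v),\qquad \dot y=(28-z)v-y,\qquad \dot z=vy-bz. \tag{2}
$$

A jump of $u$ by $\Delta$ shifts $v$ by $\beta\Delta$. Equation (2) is symmetric under $(v,y)\to(-v,-y)$. Its equilibria are the saddle $O$ at the origin and $C_\pm=(\pm v_*,\pm v_*,27)$, where $v_*=\sqrt{72}$.

Put $q=28-z$, $\rho^2=y^2+q^2$ and $w=(1-\beta)x$. For any drive we have the classical estimate [13]

$$
\rho\dot\rho=bq(28-q)-y^2\le 837-\rho^2,
$$

and $\dot w=s(y-w-\beta u)$. Hence, if $|u|\le30$, the compact convex set $K=\{\rho\le29,\ |w|\le60\}$ is forward invariant and every solution enters it. The set $K'=\{\rho\le29,\ |v|\le90\}$ is forward invariant under Eq. (2).

We use the maximum norm. Let $\Lambda$ be a Lipschitz constant both for Eq. (2) on $K'$ and for the driven equations in $(w,y,z,u)$ on $K\times[-30,30]$.

The construction rests on two properties of Eq. (2). A large jump sends all settled states into one basin, and a smaller jump makes $y$ overshoot far enough to supply the large one. Write $\mathcal B_\pm$ for the basins of $C_\pm$, and set

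$$
k=28/s>21,\qquad G=y^2+z^2-vy-kv^2 .
$$

**Lemma 1.**

(i) Every solution of Eq. (2) tends to an equilibrium, and $C_\pm$ are exponentially stable. After a fixed time, all solutions starting in $K'$ satisfy $|v|\le12.5$.

(ii) The set $\mathcal Q=\{v>0,\ G<0,\ \rho\le29\}$ is forward invariant and lies in $\mathcal B_+$. It contains the branch of the unstable manifold of $O$ with $v>0$.

*Proof.* (i) Convergence for $b>2s$ is classical [14]. The function

$$
E=\frac s2(y-v)^2+\frac{(v^2-72)^2}{4b}+\frac{sb}{2(b-2s)}\Big(z-\frac{v^2}b\Big)^2
$$

satisfies

$$
\dot E=-s(1+s)(y-v)^2-\frac{sb^2}{b-2s}\Big(z-\frac{v^2}b\Big)^2,
$$

so LaSalle's principle applies. At $C_\pm$ the characteristic polynomial is $\lambda^3+(s+b+1)\lambda^2+b(s+28)\lambda+54sb$. It meets the Routh–Hurwitz condition because $s+b+1>2s$.

The images of $K'$ converge to the union of the complete orbits in $K'$. Each such orbit tends to an equilibrium as $t\to-\infty$. So $E\le E(O)=72^2/4b$ along it, which gives $|v|\le12$.

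(ii) Differentiation gives

$$
\dot G+(1+s)G=-y^2-(13/3-s)z^2+(z-k)v^2. \tag{3}
$$

Consider a point other than $O$ with $G=0$ and $\rho\le29$. If $z\le k$, the right side of Eq. (3) is negative. If $z>k$, then $kv^2\le\frac54y^2+z^2+v^2$, so $v^2\le(\frac54y^2+z^2)/20$ and

$$
\dot G\le\Big(\frac{z-21}{16}-1\Big)y^2+\Big(\frac{z-21}{20}-3\Big)z^2 .
$$

This is negative for $z\le37$. For $37<z\le57$ it is at most $\frac54\,29^2-\frac65\,37^2<0$. Thus $G<0$ persists. Since $G<0$ excludes $v=0$, the set $\mathcal Q$ is forward invariant.

It remains to exclude convergence to $O$. Define $\mu>\mu_0>0$ by $\mu^2+(1-1/s)\mu=k$ and $\mu_0^2+\mu_0=k$. Then $s\mu>1$, and $\ell=y+\mu v$ obeys

$$
\dot\ell=(s\mu-1)\ell-vz. \tag{4}
$$

In $\mathcal Q$ we have $y>-\mu_0v$, so $\ell>(\mu-\mu_0)v>0$. If $z\to0$, then $\ell$ eventually increases, and the solution cannot tend to $O$. The same argument applies to a solution that keeps $v,y>0$.

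Finally, the unstable direction at $O$ is $y=\kappa v$, $z=0$, where $\kappa>0$ and $s\kappa^2+(1-s)\kappa=28$. On it $G=-\kappa v^2/s<0$. ∎

For $8.48\le a\le v_*$, let $Y(t)$ be the $y$ component of the solution of Eq. (2) starting at $(2\beta a-v_*,-v_*,27)$. This is the response of an oscillator at $C_-$ to a jump of the level from $-a$ to $a$.

**Lemma 2.** $Y$ increases strictly from $-v_*$ to $0$ and later reaches $16$. The unstable branch of $O$ with $v>0$ also reaches $y=16$.

*Proof.* Put $\zeta=e^{-4t/3}$, and note that $2\beta a>1.73\,v_*$. As long as $y<0<v$, we have successively

$$
z\le27\zeta^2,\qquad \dot y\ge v(28-27\zeta^2)>0,\qquad v\ge v_*(1.73\zeta-1).
$$

The last bound is positive for $\zeta\ge0.6$. If $y$ stayed negative until $\zeta=0.6$, it would have risen by at least

$$
\frac34v_*\int_{0.6}^1(1.73\zeta-1)(28-27\zeta^2)\frac{d\zeta}\zeta>1.12\,v_*,
$$

which is impossible. So $y$ reaches $0$ with $v>0$ and $z<27$. From then on, $v$ and $y$ stay positive while $z<28$.

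Next, $H=v^2/2-sz$ obeys $\dot H=-2sH+s(b-2s)z$, and initially $H\le36-27s$. This bound persists while $z\le27$. Therefore $v\le v_*$ while $q\ge1$.

We now compare with the motion at frozen $v=v_*$ that starts from $(y,q)=(-v_*,1)$:

$$
y=v_*-2v_*e^{-11t/6}\Big(\cos\Omega t+\frac5{6\Omega}\sin\Omega t\Big),\qquad
q=1+\frac{144}\Omega e^{-11t/6}\sin\Omega t,
$$

where $\Omega^2=72-25/36$. On $0\le\Omega t\le5\pi/6$ this $y$ has positive derivative and ends above $16.3$. The curve thus defines a graph $q=\psi(y)$ over $[-v_*,16]$.

On this graph $1\le q<19$, with $q=1$ only at the left end, and $q>5$ wherever $y\ge v_*$. Hence $bq(28-q)\ge y^2$ along the whole graph. At a point of the graph the true solution satisfies

$$
\frac d{dt}\big(q-\psi(y)\big)=(v_*-v)\,\frac{bq(28-q)-y^2}{v_*q-y}\ge0 .
$$

So, until $y=16$, the solution stays in $q\ge\psi(y)$ and cannot return to $q=1$.

If $y$ never reached $16$, the solution would tend to an equilibrium with $v,y\ge0$. The limit cannot be $O$, by Eq. (4). It cannot be $C_+$, since $\psi(v_*)>1$.

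The unstable branch starts with $v,y>0$, $q>\psi(y)$ and $H<36-27s$, so the same argument covers it. ∎

The next lemma gives an input that erases the initial state, as a reset word does for a finite automaton [15].

**Lemma 3.** There is a time $T_1$, depending only on $\beta$, with the following property. Take a list $-15,\,15,\,c_1,\dots,c_j$ in $[-15,15]$, in which each $c_i$ differs from its predecessor by at most $2$. Apply in turn levels within $0.1$ of these, holding the last for a time $T$ and each of the others for $T_1$.

Then, for every starting state in $K$, the final $(v,y,z)$ lies within $Me^{-\gamma T}$ of $C_+$. It is a Lipschitz function of the starting state and the levels, with constant $Me^{-\gamma T}$. The constants $M,\gamma>0$ depend only on $\beta$ and $j$.

*Proof.* For large $T_1$ we have $|v|\le12.5$ after the first hold. The first jump is at least $29.8\beta>25.8$, so it gives $v\ge13.3$. Then $G\le57^2+29v-21v^2<0$. The state now lies in a fixed compact subset of $\mathcal Q$, so for large $T_1$ it ends the second hold within $0.01$ of $C_+$.

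A further jump of size at most $2.2$ leaves $v>6.27$ and $G<8.5^2+27.01^2-21\cdot6.27^2<0$. The argument therefore repeats.

The state entering the last hold depends smoothly on the data, which range over a compact convex set. It lies in a fixed compact subset of $\mathcal B_+$. On that subset the flow converges to $C_+$, and its derivative decays, at a uniform exponential rate. ∎

We can now define the modulation. Choose a small $\theta_0>0$ with $e^{\Lambda\theta_0}\le9/8$. By Lemma 2 and continuity in $a$, we can fix $a<v_*$ so that $-a<Y(\theta_0)$ and $Y<0$ on $[0,\theta_0]$. Let $t_w$ be the first time at which $Y=16$, and put $R=5e^{\Lambda t_w}$. Take any $\varepsilon>0$ with

$$
2R\varepsilon\le0.1,\qquad \varepsilon<v_*-a,\qquad \varepsilon<Y(\theta_0)+a .
$$

Divide time into frames $[nP,(n+1)P)$. Each frame consists of fourteen holds followed by a free slot, in this order:

| Part | Nominal levels | Duration |
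|---|---|---|
| reset to $C_+$ | $-15,\ 15,\ 13,\ 11,\ 9$ | $T_1$ each |
| | $a$ | $T$ |
| falling window | $-a$ | $t_w$ |
| reset to $C_-$ | $15,\ -15,\ -13,\ -11,\ -9$ | $T_1$ each |
| | $-a$ | $T$ |
| rising window | $a$ | $t_w$ |
| free slot | unrestricted | $L$ |

Let $\theta$ be the time elapsed within a window. The ideal waveform of $y$ is $-Y(\theta)$ in the falling window and $Y(\theta)$ in the rising one. Together these waveforms take every value in $[-15,15]$, and they take the values $\pm a$ before $\theta_0$.

Fix an integer $D\ge1$, so that $\tau_0=DP$ sets the length of the delay. Choose any sequence $d_n\in\{1,\dots,D\}$. A *framed modulation* is defined by two rules:

- During each hold of frame $n$, the time $t-\tau(t)$ is frozen at a point of a window of frame $n-d_n$. At that point the ideal waveform is within $R\varepsilon$ of the nominal level. For the levels $\pm a$ we require $\theta\le\theta_0$ and an error of at most $\varepsilon$.
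- In the free slot, $\tau$ is any measurable function that is bounded away from zero and satisfies $t-\tau(t)\ge(n-D)P$.

Call a window *good* if $y_1$ differs from the ideal waveform by at most $\varepsilon$ for $\theta\le\theta_0$, and by at most $R\varepsilon$ throughout. A continuous history on $[-DP,0]$ is *admissible* if $|y_1|\le29$, its windows are good, and its state at $t=0$ lies in $K$. The admissible histories form a set with nonempty interior.

Some condition on the transmitter's history is unavoidable. Under any modulation, the transmitter can rest at $x_1=y_1=v_*$, $z_1=27$. The receiver then obeys Eq. (2) and has the second stable state $C_-$. In particular, negative transverse exponents do not imply global CS in this system.

**Theorem 1 (global synchronization).** Let $13/15<\beta<1$. There are constants $k_1,k_2$, depending only on $\beta$ and $\varepsilon$, such that the following holds whenever $T\ge k_1+k_2L$. Take any framed modulation and any admissible history. Let the receiver start anywhere in $\mathbb R^3$ and be driven by $u+\xi$, where $|\xi|\le1$. Then

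$$
|\mathbf x_2(t)-\mathbf x_1(t)|\le C\,2^{-t/P}+C'\sup|\xi|, \tag{5}
$$

where $\mathbf x=(x,y,z)$ and $C'$ is independent of the initial states.

*Proof.* Compare two solutions during a window. Suppose their values of $(v,y,z)$ differ by at most $e$ just before the opening jump. Suppose also that their levels before and after the jump differ by at most $\alpha$. Their jumps in $v$ then differ by at most $2\alpha$, and $y$ itself does not jump. Integrating the Gronwall bound in the $y$ equation gives

$$
|\Delta y(\theta)|\le e^{\Lambda\theta}e+2(e^{\Lambda\theta}-1)\alpha. \tag{6}
$$

The transmitter stays in $K$, and $|u|\le29$. Assume that the windows of the preceding $D$ frames are good. Then all levels of the present frame are within $0.1$ of nominal, and the levels $\pm a$ are within $2\varepsilon$.

By Lemma 3 and its mirror image, the state before each window is within $Me^{-\gamma T}$ of $C_+$ or $C_-$, respectively. Take $T$ so large that $Me^{-\gamma T}\le\varepsilon/3$. Equation (6) then bounds the deviation from the ideal waveform by $\frac38\varepsilon+\frac12\varepsilon$ for $\theta\le\theta_0$, and by $R\varepsilon$ throughout. By induction every window is good, whatever happens in the free slots.

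Now regard the transmitted $u$ as given, and let $\Phi_n:K\to K$ advance an oscillator driven by $u$ through frame $n$. By Lemma 3,

$$
\operatorname{Lip}\Phi_n\le M^2e^{\Lambda(2t_w+L)-2\gamma T}\le\tfrac12 \tag{7}
$$

for $T\ge k_1+k_2L$. The noise changes this map by at most $e^{\Lambda P}\sup|\xi|$.

Once the receiver has entered $K$, the errors at successive frame boundaries thus obey $\Delta_{n+1}\le\frac12\Delta_n+e^{\Lambda P}\sup|\xi|$. Iterating, and applying Gronwall's inequality within each frame, gives Eq. (5). ∎

We turn to concealment. Let $h(t)$ be any measurable signal on the real line with $|h|\le15$. Let $u^*$ equal the nominal levels during the holds and $h$ during the free slots.

By Eq. (7), an oscillator driven by $u^*$ has exactly one solution $\mathbf x^*$ that stays in $K$ for all real $t$, as in the theory of convergent systems [16]. Neither $u^*$ nor $\mathbf x^*$ involves $D$ or $d_n$.

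**Theorem 2 (exact concealment).** The constants $k_1,k_2$ can be chosen so that the following also holds. For every $D$ and every sequence $d_n$, there is a framed modulation with $|\tau(t)-d_nP|<P$ in frame $n$, such that:

(i) $\mathbf x^*$ solves the transmitter's delay equation, and its transmitted signal is exactly $u^*$;

(ii) for every admissible history, $u-u^*$ and $\mathbf x_1-\mathbf x^*$ tend to zero exponentially.

*Proof.* (i) The windows of $\mathbf x^*$ are good, by Lemma 3 and Eq. (6) with $\alpha=0$. So in a rising window $y^*$ starts below $-a$, passes $-a$ before $\theta_0$, and ends above $15$. The falling window is the mirror image.

For $t$ in frame $n$, put $c=u^*(t)$. Let $t-\tau(t)$ be the first instant at which $y^*=c$ in a window of frame $n-d_n$. Use the rising window for $c=-a$ and the falling one for $c=a$. Otherwise use the rising window if $c\ge0$ and the falling one if $c<0$.

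This $\tau$ is measurable and satisfies $\tau\ge L$. It meets the tolerances because the windows are good. By construction, $y^*(t-\tau(t))=u^*(t)$.

(ii) Compare the transmitter with $\mathbf x^*$ in frame $n$, using three quantities:

- $\alpha_n$, the largest error in the four levels $\pm a$;
- $\delta_n$, the supremum of $|u-u^*|$;
- $e_n$, the larger of the errors in $(v,y,z)$ just before the two windows.

The error $u-u^*$ equals $y_1-y^*$ at the time that is read. So for $n>D$, Eq. (6) gives

$$
\alpha_n\le\tfrac98e_{n-d_n}+\tfrac14\alpha_{n-d_n},\qquad
\delta_n\le R\,(e_{n-d_n}+\alpha_{n-d_n}).
$$

Between consecutive windows the oscillator passes through a reset and at most one free slot. Gronwall's inequality and Lemma 3 therefore give

$$
e_n\le M'e^{\Lambda L-\gamma T}(e_{n-1}+\delta_{n-1}+\delta_n),
$$

with $M'$ depending only on $\beta$.

Let $m_n$ be the maximum of $\alpha_j$ and $5e_j$ over $n-D-1\le j<n$. The first two inequalities give $\alpha_n\le m_n/2$ and $\delta_{n-1},\delta_n\le\frac65Rm_n$. The third gives $5e_n\le m_n/2$ once $\gamma T-\Lambda L$ is large enough.

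Hence $m_n$ at least halves every $D+1$ frames. The error $\delta_n$ and the state error within each frame are bounded by constant multiples of $m_n$. ∎

On this attracting solution the whole record $(u,\mathbf x_1,\mathbf x_2)$ is the same for every $D$ and every sequence $d_n$. If these are drawn independently of $h$, the record carries zero information about them. This covers the autocorrelation, the filling factor and every other statistic, at any precision and for any observation time. For uniformly drawn $d_n$, no observer can guess $d_n$ with probability above $1/D$.

For example, let $h$ be half the $y$ component of an ordinary Lorenz oscillator on its attractor, and let $d_n=D$. The state of that oscillator determines its past. So $\tau$ is a function of this state, a clock and $\tau_0$, which is a chaotic modulation of the kind suggested in Ref. [5].

In Theorem 2 the irregularity of the signal comes from the modulator. We next show that global CS is also compatible with chaos generated by the delay loop alone.

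**Theorem 3 (chaos under periodic modulation).** Let $0<\eta\le1$. There are a period $P$ and disjoint closed intervals $J_0,J_1\subset[10,10+\eta]$ with the following property. For every $D$ there is a $P$-periodic framed modulation, with $d_n=D$, to which Theorem 1 applies. For every binary sequence $(i_n)$, some admissible history gives

$$
y_1\big((n+1-D)P\big)\in J_{i_n}\qquad\text{for all }n\ge0 .
$$

On these solutions, $u$ stays within $\eta$ of a periodic signal that does not depend on $D$.

*Proof.* We first construct an interval map with two covering branches. Shift $C_-$ in the $v$ direction by $\Delta$. For $\Delta=0$ the point lies in $\mathcal B_-$. For $\Delta=2v_*$ it lies in $\mathcal Q$, since there $G=873-72k<0$.

Let $\Delta_c$ be the largest $\Delta<2v_*$ for which the point is not in $\mathcal B_+$. Both basins are open, so $\Delta_c>0$ and the corresponding orbit tends to $O$. Put $u_0=10-\Delta_c/\beta$, which lies in $(-10,10)$.

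Let $\phi(t,p)$ be the $y$ component of the solution of Eq. (2) with shift $\beta(p-u_0)$. Choose $\bar p\in(10,10+\eta)$ with $\beta(\bar p-u_0)\le2v_*$. As $t\to\infty$, we have $\phi(t,10)\to0$ and $\phi(t,\bar p)\to v_*<9$.

As $p\downarrow10$, the orbit lingers near $O$ for longer and longer, and then follows an unstable branch. This must be the branch with $v>0$, because the other lies in $\mathcal B_-$. By Lemma 2, $y$ then exceeds $15$. So there are a time $t_1$ and values $10<p^-<p^+<\bar p$ with

$$
\phi(t_1,10)<9,\qquad \phi(t_1,\bar p)<9,\qquad \phi(t_1,p^\pm)>12. \tag{8}
$$

Set $J_0=[10,p^-]$ and $J_1=[p^+,\bar p]$.

We now fill the free slot of frame $n$. It begins with the mirror image of the sequence in Lemma 3, ending at the level $u_0$, which is held for a time $T'$. These levels are read from the windows of frame $n-D$, at points where the ideal waveform takes the nominal value. The slot ends with a hold of length $t_1$ at the level $p_n=y_1((n+1-D)P)$.

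Write $o_n=y_1((n+1)P)$ for the output of the frame. Then

$$
|o_n-\phi(t_1,p_n)|\le e^{\Lambda t_1}(Me^{-\gamma T'}+R\varepsilon).
$$

Choose $T'$ and $\varepsilon$ so that this bound is below $1$ and $2R\varepsilon\le\eta$. This fixes $L$. Then choose $T$ as in Theorem 1. None of these choices involves $D$.

Fix $N\ge D$, and treat $(p_0,\dots,p_{N-1})\in\prod_nJ_{i_n}$ as free inputs to the last holds. Take a history that is ideal in the windows, equals $p_n$ at time $(n+1-D)P$ for $n<D$, and is linear in between. Let $x_1(0)=0$ and $z_1(0)=28$. The induction in Theorem 1 still applies, and each $o_n$ depends continuously on the inputs.

Put $F_n=o_n-p_{n+D}$ for $n<N-D$, and $F_n=o_n-10$ otherwise. By Eq. (8), $F_n$ has opposite signs on the two faces of the box where $p_n$ is an endpoint of its interval. The Poincaré–Miranda theorem [17] states that such a continuous map of a box has a zero.

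A zero is a true solution of the delay equation with the prescribed first $N$ symbols. Let $N\to\infty$ along a subsequence on which $(p_0,\dots,p_{D-1})$ converges. Continuous dependence gives the required solution. Its levels are within $\eta$ of their nominal values, with $10$ as the nominal level of the last hold. ∎

Thus $2^N$ solutions can be told apart at a fixed resolution over $N$ frames, and the entropy is at least $\ln2$ per frame. The receiver synchronizes globally to each of them. Meanwhile the transmitted signal hides $D$ to the preassigned accuracy $\eta$.

Physically, a framed modulation is a delay line with a programmable read address. The address jumps, so a digital memory is the natural implementation.

The results have several limits. They concern designed modulations and do not decide the sinusoidal case. The bound $13/15$ is sufficient, and we do not claim that it is sharp. We have not shown that the chaotic set of Theorem 3 is attracting. The frame period $P$ remains visible, so the delay is hidden on scales longer than one frame. Finally, hiding the delay does not make a message secret, since the receiver in Eq. (1) needs no knowledge of $\tau$.

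In conclusion, we have proved that DTM gives global, exponential and noise-robust synchronization of the Lorenz pair of Ref. [5] for all $13/15<\beta<1$. Within the same class of modulations, the delay can be concealed exactly. Alternatively, the delay loop can generate chaos while the delay is concealed to any prescribed accuracy.
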